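\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\AS}{\mathcal{AS}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}

\title{Rational functions and the $p$-rank strata\\ of Artin-Schreier curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pries and Zhu classified the irreducible components of the $p$-rank strata of the moduli space of
Artin-Schreier curves of genus $g$ in characteristic $p$ and computed their dimensions.
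We give a short proof of their theorem, for every $p$ and every $g \geq 1$, by writing each component
as the image of an open subset of an affine space.
The proof needs no moduli space of covers, no deformation theory of wild ramification, and no standard form
for the equations. It also shows that the components of a stratum are disjoint and unirational.\\
Keywords: Artin-Schreier curve, automorphism, moduli, $p$-rank.\\
MSC: 14H10, 14H37, 14G17.
\end{abstract}

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$.
Unless we say otherwise, curves are smooth, projective and connected, and points are $k$-points.
A curve $Y$ is an {\it Artin-Schreier curve} if it has an automorphism $\sigma$ of order $p$ with
$Y/\langle\sigma\rangle \simeq \PP$.
Its {\it $p$-rank} is the dimension of $\Jac(Y)[p](k)$ over $\mathbb{F}_p$.
For such a curve, $p-1$ divides both the $p$-rank and twice the genus.

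Let $M_g$ be the coarse moduli space of curves of genus $g$; thus $M_1$ is the $j$-line.
Write $\AS_g \subset M_g$ for the locus of Artin-Schreier curves and $\AS_{g,s}$ for the part of it
where the $p$-rank equals $s$.
In \cite{PZ}, $\AS_g$ is introduced as a stack of curves, with $\sigma$ not part of the data.
The result below concerns its underlying space, which is this locus; compare \cite[Section 1.1]{AGP}.
The purpose of this paper is to give a simple proof of \cite[Thm.\ 1.1]{PZ}:

\begin{theorem}[Pries-Zhu] \label{T1}
Suppose $g=d(p-1)/2$ and $s=r(p-1)$, where $g,d \geq 1$ and $r \geq 0$ are integers.
Let $\Omega_{d,r}$ be the set of multi-sets $\vec{E}=\{e_1,\ldots,e_{r+1}\}$ of positive integers
with sum $d+2$, none of which is congruent to $1$ modulo $p$.
\begin{enumerate}
\item The irreducible components of $\AS_{g,s}$ correspond bijectively to the elements of $\Omega_{d,r}$.
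\item The dimension of the component corresponding to $\vec{E}$ is
$$d-1-\sum_{j=1}^{r+1}\lfloor (e_j-1)/p \rfloor.$$
\end{enumerate}
\end{theorem}

The proof in \cite[Section 3]{PZ} introduces an algebraic stack of Artin-Schreier covers and maps it to a
Hilbert scheme of divisors on $\PP$.
The fibres are identified, locally for the finite flat topology, by the work of Bertin and M\'ezard on
deformations of wild covers \cite[Section 5.1]{BM}.
The result is then transferred from covers to curves, with genus $1$ as a separate case.
Dang and Hippold take the same route for $\ZZ/p^n$-covers \cite{DH}.

The flat topology enters because putting $y^p-y=f(x)$ in standard form requires $p$th roots of the
coefficients. We avoid it by allowing {\it every} function $f$ with poles of orders $e_1-1,\ldots,e_{r+1}-1$.
The $j$th pole accounts for $e_j$ parameters and the constant term for one more, so these functions are
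parametrized by an open subset of $\Aa^{d+3}$. This open set maps to $M_g$, and its image is irreducible.
The fibres come from the substitutions $(x,y) \mapsto (\gamma(x),y+h(x))$.
There are $3$ parameters for $\gamma$ and $1+\sum_j \lfloor (e_j-1)/p \rfloor$ for $h$,
and subtracting these from $d+3$ gives the formula, in genus $1$ as well.
Finally, the Riemann-Hurwitz formula shows that the images are closed in $\AS_{g,s}$,
and a count modulo $p$ shows that they are disjoint. So the argument also gives:

\begin{corollary} \label{C1}
The irreducible components of $\AS_{g,s}$ are its connected components, and each of them is unirational.
\end{corollary}

Several ingredients have appeared before.
Equations in standard form are offered as intuition in \cite[Remark 3.9]{PZ}, and the principle that a partition
can change only when branch points collide is in \cite[Lemma 4.3]{PZ}.
The closest precedent for our dimension count is due to Hippold \cite[Section 4.1]{Hip}, who studies the stack of
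covers with fixed conductors by dividing a space of equations by the substitutions $y \mapsto y+h(x)$.
To pass from covers to curves, one must know that the partition depends only on the curve.
This is stated without an argument in the proof of \cite[Cor.\ 3.11]{PZ}.
It can be deduced from Valentini and Madan's classification of the curves with more than one Artin-Schreier
structure \cite[Thm.\ 6]{VM}; see \cite[Cor.\ 2.16]{DGLMS}, and \cite[Section 2]{TK}, where one exceptional family
is handled by Sylow's theorem.
We prove it directly, using the counting argument known as Gleason's lemma \cite{Gl}.

The paper is organized as follows.
Section \ref{S2} recalls classical facts about automorphisms of order $p$ and shows that the partition is an
invariant of the curve. In Section \ref{S3}, we prove that the locus with a given partition is irreducible,
find its dimension, and show that it is closed in its $p$-rank stratum.
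Theorem \ref{T1} and Corollary \ref{C1} are deduced in Section \ref{Scomp}.

\section{Artin-Schreier automorphisms and partitions} \label{S2}

From now on, $g,d,s,r$ and $\Omega_{d,r}$ are as in Theorem \ref{T1}.

\subsection{Fixed points and equations} \label{Sreview}

Let $\sigma$ be an automorphism of order $p$ of a curve $Y$.
Its scheme of fixed points is an effective divisor $D_\sigma$.
The multiplicity at a fixed point $Q$ is $\ord_Q(\pi\circ\sigma-\pi)$, for any uniformizer $\pi$ at $Q$.
The different of the quotient map $Y \to Y'=Y/\langle\sigma\rangle$ is $(p-1)D_\sigma$ \cite[IV, Prop.\ 4]{Se}.
So $D_\sigma$ depends only on $\langle\sigma\rangle$, and the Riemann-Hurwitz formula reads
\begin{equation} \label{RH}
2g_Y-2=p(2g_{Y'}-2)+(p-1)\deg D_\sigma.
\end{equation}
In particular, if $g_Y=g$, then $\deg D_\sigma \leq d+2$, with equality exactly when $Y' \simeq \PP$.

When $Y' \simeq \PP$, we call $\sigma$ an {\it Artin-Schreier automorphism} and $\langle\sigma\rangle$ an
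{\it Artin-Schreier subgroup}. The multiplicities of $D_\sigma$ form the {\it partition} of $\sigma$.
In this case, the Deuring-Shafarevich formula \cite[Thm.\ 4.1]{Su} says that the $p$-rank of $Y$ is
\begin{equation} \label{DS}
s_Y=(n-1)(p-1), \qquad \text{where $n$ is the number of fixed points of $\sigma$.}
\end{equation}

Suppose $f \in k(x)$ has $n \geq 1$ poles, whose orders $d_1,\ldots,d_n$ are prime to $p$.
By \cite[Prop.\ 3.7.8]{St}, the equation $y^p-y=f(x)$ defines a curve with a single point $Q_j$ above the $j$th pole,
and its Artin-Schreier automorphism $\sigma:(x,y)\mapsto(x,y+1)$ satisfies
\begin{equation} \label{Fix}
D_\sigma=\sum_{j=1}^{n}(d_j+1)Q_j.
\end{equation}
Every Artin-Schreier automorphism arises in this way.
Indeed, Artin-Schreier theory provides an equation $y^p-y=f(x)$ with $y\circ\sigma=y+1$.
A leading term $c(x-a)^{-pm}$ at a pole $a$ is removed, without affecting the other poles, by subtracting
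$c^{1/p}(x-a)^{-m}$ from $y$, and likewise at $\infty$; this process terminates.
After a change of the coordinate $x$, we may also assume that $\infty$ is not a pole.

It follows from \eqref{RH}--\eqref{Fix} that, on a curve of genus $g$ and $p$-rank $s$, the partition of every
Artin-Schreier automorphism lies in $\Omega_{d,r}$.
Conversely, a partition in $\Omega_{d,r}$ forces the genus to be $g$ and the $p$-rank to be $s$.

\subsection{The partition of an Artin-Schreier curve}

The entries of a partition in $\Omega_{d,r}$ are at least $2$.
So $\Omega_{d,r}$ has at most one element unless $r>0$ and $d+2>2(r+1)$, that is, unless $0<s<g$.

\begin{proposition} \label{Pconj}
Let $Y$ be a curve of genus $g$ and $p$-rank $s$, with $0<s<g$.
Then any two Artin-Schreier subgroups of $\Aut(Y)$ are conjugate, and so have the same partition.
\end{proposition}

\begin{proof}
We first show that an Artin-Schreier subgroup $G=\langle\sigma\rangle$ normalizes no Artin-Schreier subgroup
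$H \neq G$. If it did, $\sigma$ would induce an automorphism of order $p$ of $Y/H \simeq \PP$,
which is $x \mapsto x+1$ in a suitable coordinate.
The $r+1 \geq 2$ fixed points of $\sigma$ then all lie above $\infty$.
Since $Y \to Y/H$ is Galois of prime degree, it is unramified above $\infty$,
and $\pi=1/x$ is a uniformizer at each of these points.
But $\pi\circ\sigma-\pi=-\pi^2/(1+\pi)$, so every multiplicity of $D_\sigma$ is $2$.
Thus $d+2=2(r+1)$, contradicting $s<g$.

The conjugacy class $\mathcal{K}$ of $G$ is finite because $g \geq 2$.
Acting on $\mathcal{K}$ by conjugation, $G$ fixes only itself, so $|\mathcal{K}| \equiv 1 \bmod p$.
An Artin-Schreier subgroup outside $\mathcal{K}$ would fix nothing, giving $|\mathcal{K}| \equiv 0 \bmod p$.
\end{proof}

\section{Moduli of Artin-Schreier curves with given partition} \label{S3}

For $\vec{E}=\{e_1,\ldots,e_{r+1}\} \in \Omega_{d,r}$, let $\AS_{g,\vec{E}} \subset M_g$ be the set of curves
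having an Artin-Schreier automorphism with partition $\vec{E}$.
By Section \ref{Sreview}, the union of these sets is $\AS_{g,s}$.
This section proves that they are its irreducible components.

We use three standard facts about moduli of curves.
First, a smooth proper family $\mathcal{C} \to S$ of curves of genus $g$ induces a morphism $S \to M_g$.
Second, if $g \geq 2$, there is a family for which this morphism is finite and surjective, obtained by adding
a level structure \cite[Section 5]{DM}.
Third, if $g \geq 2$, the scheme $\Aut_S(\mathcal{C})$ is finite and unramified over $S$ \cite[Thm.\ 1.11]{DM}.

\subsection{A family of Artin-Schreier curves}

\begin{notation}
Let $d_j=e_j-1$. Let $U \subset \Aa^{d+3}$ be the non-empty open set of tuples $u=(a_j,c_0,c_{i,j})$,
with $1 \leq j \leq r+1$ and $1 \leq i \leq d_j$, such that the $a_j$ are distinct and each $c_{d_j,j} \neq 0$.
For $u \in U$, let $Y_u$ be the curve $y^p-y=f_u(x)$, where
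$$f_u(x)=c_0+\sum_{j=1}^{r+1}\sum_{i=1}^{d_j} \frac{c_{i,j}}{(x-a_j)^{i}}.$$
\end{notation}

\begin{proposition} \label{Pfamily}
The map $u \mapsto Y_u$ is a morphism $\mu:U \to M_g$ with image $\AS_{g,\vec{E}}$.
In particular, $\AS_{g,\vec{E}}$ is non-empty and irreducible.
\end{proposition}

\begin{proof}
The image is $\AS_{g,\vec{E}}$ by Section \ref{Sreview}, so it suffices to put the curves $Y_u$ in a smooth proper family.
Let $\CY$ be the normalization of $X=\PP\times U$ in the extension $y^p-y=F$, where $F(x,u)=f_u(x)$.
It is finite over $X$, and \'etale over the complement of the disjoint sections $x=a_j$.

Near a point of the section $x=a_j$, write $F=w(x-a_j)^{-d_j}$ with $w$ a unit.
Since $p \nmid d_j$, the function $t=w^{-1/d_j}(x-a_j)$ exists on an \'etale neighborhood $V$ of the point,
and $F=t^{-d_j}$ there.
As $\partial t/\partial x \neq 0$ at the point, we may shrink $V$ so that $(t,u):V \to \Aa^1\times U$ is \'etale.
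Let $C$ be the smooth affine curve obtained by normalizing $\Aa^1$ in the extension $y^p-y=t^{-d_j}$.
Normalization commutes with \'etale base change, so $\CY\times_X V$ is the pullback to $V$ of the cover
$C\times U \to \Aa^1\times U$. It is therefore \'etale over $C \times U$.

Thus $\CY \to U$ is proper and smooth of relative dimension one.
Its fibre over $u$ agrees with $Y_u$ outside finitely many points, and hence is $Y_u$.
\end{proof}

\subsection{The dimension count}

\begin{proposition} \label{Pdim}
Every non-empty fibre of $\mu$ has dimension $N=4+\sum_j\lfloor d_j/p\rfloor$. Consequently,
$$\dim \AS_{g,\vec{E}}=d+3-N=d-1-\sum_{j=1}^{r+1}\lfloor (e_j-1)/p\rfloor.$$
\end{proposition}

\begin{proof}
A {\it marking} of a curve is an Artin-Schreier automorphism together with an ordering of its fixed points.
A curve of genus $g \geq 1$ has only finitely many automorphisms fixing a given point,
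so a marked curve has finitely many automorphisms.
Also, a curve has finitely many markings up to isomorphism: if $g \geq 2$ its automorphism group is finite,
and if $g=1$ a translation moves the first fixed point to a chosen origin.

Mark $Y_u$ by $(x,y)\mapsto(x,y+1)$ and the points above $a_1,\ldots,a_{r+1}$.
Call $u$ and $u'$ {\it equivalent} if the marked curves are isomorphic.
A fibre of $\mu$ is a finite union of equivalence classes, so it is enough to show that the class of $u$ is
constructible of dimension $N$.

An isomorphism of marked curves $Y_u \to Y_{u'}$ commutes with $y \mapsto y+1$.
It therefore has the form $(x,y)\mapsto(\gamma(x),y+h(x))$ for unique $\gamma\in\PGL_2(k)$ and $h \in k(x)$.
A pair $(\gamma,h)$ defines such an isomorphism exactly when
\begin{equation} \label{Iso}
a_j'=\gamma(a_j) \ \text{ for all } j \qquad\text{and}\qquad f_{u'}\circ\gamma=f_u+h^p-h.
\end{equation}
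A pole of $h$ of order $m$ is a pole of $h^p-h$ of order $pm$. So \eqref{Iso} forces $h$ to lie in
$$L=H^0\Big(\PP,\mathcal{O}\big(\textstyle\sum_j\lfloor d_j/p\rfloor\,[a_j]\big)\Big),
\qquad \dim L=1+\sum_j\lfloor d_j/p\rfloor.$$
Conversely, if $h\in L$, then $f_u+h^p-h$ has the same polar divisor as $f_u$, since $p\lfloor d_j/p\rfloor<d_j$.

Let $T \subset \PGL_2\times L$ be the dense open set on which $\gamma(a_j)\neq\infty$ for all $j$.
We have shown that \eqref{Iso} defines a map $T \to U$, $(\gamma,h)\mapsto u'$, whose image is the class of $u$.
It is a morphism, because $1/(\gamma^{-1}(x)-a_j)=\alpha_j+\beta_j/(x-\gamma(a_j))$ with $\alpha_j,\beta_j$
regular on $T$. Its fibres are sets of isomorphisms between two marked curves, so they are finite.
Hence the class of $u$ is constructible of dimension $\dim T=3+\dim L=N$.
\end{proof}

\subsection{The components of the $p$-rank strata} \label{Scomp}

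\begin{proposition} \label{Pclosed}
If $g \geq 2$, then $\AS_{g,\vec{E}}$ is closed in $\AS_{g,s}$.
\end{proposition}

\begin{proof}
Let $Z\subset M_g$ be the set of curves which have an automorphism $\sigma$ of order $p$ and points
$Q_1,\ldots,Q_{r+1}$, not necessarily distinct, such that
\begin{equation} \label{Geq}
D_\sigma \geq \sum_{j=1}^{r+1} e_jQ_j.
\end{equation}
The right side has degree $d+2$. By \eqref{RH}, equality must hold and $\sigma$ is an Artin-Schreier automorphism.
If the curve has $p$-rank $s$, then $\sigma$ has $r+1$ fixed points by \eqref{DS}, so the $Q_j$ are distinct.
Thus $Z\cap\AS_{g,s}=\AS_{g,\vec{E}}$.

To see that $Z$ is closed, choose a family $\mathcal{C}\to S$ with $S \to M_g$ finite and surjective.
The tuples $(\sigma,Q_1,\ldots,Q_{r+1})$ are the points of
$W=\Aut_S(\mathcal{C})\times_S\mathcal{C}\times_S\cdots\times_S\mathcal{C}$, which is proper over $M_g$.
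The condition $\sigma^p=1$ is closed on $W$.
So is $\sigma \neq 1$, since a section of an unramified morphism is an open immersion.
Finally, \eqref{Geq} says that $\sigma$ restricts to the identity on the subscheme $\sum e_jQ_j$,
which is a closed condition because this subscheme is finite and flat over $W$.
So $Z$ is the image of a closed subset of $W$.
\end{proof}

The next result contains Theorem \ref{T1} and Corollary \ref{C1}.

\begin{theorem}
The sets $\AS_{g,\vec{E}}$, for $\vec{E}\in\Omega_{d,r}$, are pairwise disjoint, and they are both the irreducible
and the connected components of $\AS_{g,s}$.
The component $\AS_{g,\vec{E}}$ is unirational of dimension $d-1-\sum_j\lfloor(e_j-1)/p\rfloor$.
\end{theorem}

\begin{proof}
These finitely many sets cover $\AS_{g,s}$.
By Propositions \ref{Pfamily} and \ref{Pdim}, each is the image of a non-empty open subset of $\Aa^{d+3}$ and has
the stated dimension. If $\Omega_{d,r}$ has at most one element, nothing more is needed.
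Otherwise $0<s<g$, so $g \geq 2$. The sets are then pairwise disjoint by Proposition \ref{Pconj}
and closed in $\AS_{g,s}$ by Proposition \ref{Pclosed}.
\end{proof}

\begin{example}
Take $p=5$, $g=16$ and $s=4$, so that $d=8$ and $r=1$. Then $\AS_{16,4}$ has three disjoint components:
\[
\begin{array}{|c|c|c|c|}
\hline
\vec{E} & \dim U & \text{fibre dimension} & \dim\AS_{16,\vec{E}}\\
\hline
\{2,8\} & 11 & 5 & 6\\
\{3,7\} & 11 & 5 & 6\\
\{5,5\} & 11 & 4 & 7\\
\hline
\end{array}
\]
\end{example}

\end{document}
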